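# Sharp phase transition for cycle and rigidity percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that cycle percolation in the Poisson Vietoris–Rips complex has a sharp phase transition: in every dimension and at every subcritical intensity, the probability that a face connected $d$-cycle joins the origin to distance $r$ decays exponentially in $r$. The same holds for cycles of Bernoulli plaquettes and for the rigid components of bond percolation on the triangular lattice. All three results follow from one theorem on randomly diluted local systems of linear equations. The proof does not explore clusters. It combines a dimension count with two influence inequalities applied at different scales.

## 1 Introduction

Much of what is known about subcritical percolation rests on the theorem of Menshikov (1986) and Aizenman and Barsky (1987) that connection probabilities decay exponentially at every parameter below the critical one. This property is known as sharpness of the phase transition. The later proofs of Duminil-Copin and Tassion (2016) and Duminil-Copin, Raoufi and Tassion (2019), the second based on the OSSS inequality, have carried it to many other models. These arguments rely on the fact that a cluster can be discovered by inspecting only the cluster and its neighborhood.

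Hirsch and Valesin (2022) studied two notions of percolation for the Vietoris–Rips complex of a Poisson process. *Face percolation* asks for an infinite chain of $d$-simplices glued along faces. *Cycle percolation* asks for an infinite face connected family of $d$-simplices without boundary, and is the continuum version of the infinite plaquette surfaces of Grimmett, Holroyd and Kozma (2014). Hirsch and Valesin proposed the second notion because large cycles carry the long-range correlations of topological statistics. They proved sharpness for face percolation and compared the critical intensities, but did not obtain a decay estimate for the whole subcritical phase of cycle percolation.

Sharpness is also known for other adjacency notions between simplices (Last, Peccati and Yogeshwaran 2023; Pabst 2025) and for plaquette tubes of bounded width (Kanazawa, Bobrowski and Skraba 2026). These proofs use OSSS inequalities and a local exploration. For cycles, no such exploration is available. Whether a simplex lies in a cycle is decided by a linear system, which may involve simplices far from the cluster being explored. Moreover, deleting a single simplex can destroy a large cycle entirely.

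Our first main result, Theorem 1, states that cycle percolation nevertheless has exponential decay throughout its subcritical phase, for all dimensions of the cycles and of the ambient space. The estimate also covers families of simplices that may have an arbitrary boundary far away.

Our second main result, Theorem 2, concerns two lattice models. One is cycle percolation of plaquettes, in any codimension. The other is *rigidity percolation* on the triangular lattice, a model for network glasses studied by Jacobs and Thorpe (1995). Holroyd (1998) proved that its critical probability lies strictly between that of bond percolation and $1$. Uniqueness of the infinite rigid component is due to Holroyd (1998) and Häggström (2001). To our knowledge, exponential decay up to the rigidity threshold had not been established.

Both results are deduced from Theorem 3, which treats periodic finite-range linear systems over an arbitrary field. Its proof has three ingredients.

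1. A dimension count shows that planting a moderately large deterministic set is unlikely to create a long connection. This is the main new idea.
2. By the hypercontractive inequality for global functions of Keevash, Lifshitz, Long and Minzer (2024), many mesoscopic boxes must then influence the connection event.
3. Inside each box, the inequality of Talagrand (1994) gains a further large factor.

Combining Talagrand's inequality with a polynomial bound on pivot probabilities is an idea we take from Duminil-Copin, Kozma and Tassion (2021). Our bound comes from a surface-to-volume count in the tradition of Aizenman, Kesten and Newman (1987) and Burton and Keane (1989). The final iteration follows the pattern of Menshikov (1986).

Our results concern the subcritical phase. For face percolation, Hirsch and Valesin also obtain a linear lower bound on the percolation probability above criticality, and we do not prove an analogue of that bound.

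Section 2 introduces the models and states the results. Section 3 proves the general theorem, and Sections 4 and 5 apply it to cycles and to rigidity.

## 2 Model and main results

Let $D\ge2$ and $1\le d\le D$, and let $X\subset\mathbb R^D$ be a Poisson point process of intensity $\lambda$. We identify simplices with their vertex sets. Thus $\mathscr S_d(X)$ consists of the $(d+1)$-point subsets of $X$ of diameter at most $1$, and the *faces* of a simplex are its $d$-point subsets. Two simplices are *adjacent* if they have a common face, and a family of simplices is *face connected* if it is connected for this relation.

The boundary $\partial_{\mathsf s}\mathcal M$ of $\mathcal M\subset\mathscr S_d(X)$ is the set of faces lying in an odd number of members of $\mathcal M$. We call $\mathcal M$ a *$d$-cycle* if its boundary is empty. The critical intensity is
$$\lambda_d^{\rm cycle}:=\inf\{\lambda>0:\mathbb P_\lambda(\mathscr S_d(X)\text{ contains an infinite face connected $d$-cycle})>0\}.$$

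Let $\vartheta_{d,r}(\lambda)$ be the probability that there is a face connected $\mathcal M\subset\mathscr S_d(X\cup\{o\})$ such that

- $\mathcal M$ has $o$ as a vertex and also has a vertex outside the Euclidean ball $B_r(o)$;
- no element of $\partial_{\mathsf s}\mathcal M$ is contained in $B_r(o)$.

For $\lambda>\lambda_d^{\rm cycle}$, the Mecke formula gives $\inf_r\vartheta_{d,r}(\lambda)>0$.

**Theorem 1 (Sharpness of cycle percolation).** *Let $D\ge2$ and $1\le d\le D$. For every $\lambda<\lambda_d^{\rm cycle}$,*
$$\limsup_{r\to\infty}\frac1r\log\vartheta_{d,r}(\lambda)<0 .$$

In the plaquette model, each $d$-dimensional unit cube of $\mathbb Z^D$ is open independently with probability $p$. We define $p_d^{\rm cycle}$ and $\vartheta^{\rm plaq}_{d,r}(p)$ as above, with open plaquettes in place of simplices.

For rigidity, we realize the triangular lattice on $\mathbb Z^2$ by joining each $x$ to $x+(1,0)$, $x+(0,1)$ and $x+(1,1)$. Each edge is open independently with probability $p$. Fix points $\xi_v\in\mathbb R^2$, $v\in\mathbb Z^2$, with algebraically independent coordinates. For $u\neq v$, let $c_{uv}\colon\mathbb Z^2\to\mathbb R^2$ equal $\xi_u-\xi_v$ at $u$, equal $\xi_v-\xi_u$ at $v$, and vanish elsewhere.

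A finite graph is (generically) *rigid* if the vectors of its edges span $c_{uv}$ for all pairs $u,v$ of its vertices. Following Holroyd (1998), an infinite graph is rigid if each of its finite subgraphs lies in a finite rigid subgraph. Let $p^{\rm rigid}$ be the critical probability for the existence of an infinite rigid open subgraph. Let $\vartheta_r^{\rm rigid}(p)$ be the probability that some rigid open subgraph contains $o$ and a vertex outside $B_r(o)$.

**Theorem 2 (Plaquettes and rigidity).**

*(a) If $1\le d\le D-1$ and $p<p_d^{\rm cycle}$, then $\limsup_{r\to\infty}\frac1r\log\vartheta^{\rm plaq}_{d,r}(p)<0$.*

*(b) If $p<p^{\rm rigid}$, then $\limsup_{r\to\infty}\frac1r\log\vartheta_r^{\rm rigid}(p)<0$.*

We now describe the general setting. Distances in $\mathbb Z^D$ are measured in the maximum norm $\|\cdot\|$, and a *box* is a set $Q_r(x):=\{y:\|y-x\|\le r\}$. We write $Q_r:=Q_r(o)$.

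A *local linear system* over a field $\mathbb F$ has three kinds of objects: *bits* $e$, *cells* $\sigma$ and *faces* $\pi$. Cells are the unknowns and faces are the equations. Each kind is indexed by the product of $\mathbb Z^D$ with a finite set, so each object has a *position* and a *type*. The data are as follows.

- There are coefficients $\partial(\pi,\sigma)\in\mathbb F$. The set $N(\pi):=\{\sigma:\partial(\pi,\sigma)\ne0\}$ is nonempty and lies within distance $1$ of $\pi$.
- Each cell $\sigma$ has a nonempty set $E(\sigma)$ of bits within distance $1$ of it.

We require these data to be translation invariant, except that a translation may act on the coefficients by an automorphism of $\mathbb F$. Such automorphisms do not affect supports, dimensions, or the clusters defined below.

Two cells are *adjacent* if they lie in a common set $N(\pi)$, in which case they are within distance $2$. A *configuration* $\omega$ assigns $0$ or $1$ to each bit, and $\sigma$ is *open* if $\omega\equiv1$ on $E(\sigma)$. Under $\mathbb P_{\mathbf p}$, the bits are independent and a bit of type $i$ equals $1$ with probability $p_i$.

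For a box $\Lambda$, let $\Sigma_\Lambda$ be the set of cells positioned in $\Lambda$. A face is *inner* if $N(\pi)\subset\Sigma_\Lambda$. The *rim* of $\Lambda$ consists of the cells of $\Sigma_\Lambda$ that lie in $N(\pi)$ for some face $\pi$ that is not inner. Writing $\partial z(\pi):=\sum_\sigma\partial(\pi,\sigma)z(\sigma)$, we set, for $\mathcal M\subset\Sigma_\Lambda$,
$$Z_\Lambda(\mathcal M):=\{z\in\mathbb F^{\Sigma_\Lambda}:\operatorname{supp}z\subset\mathcal M,\ \partial z(\pi)=0\text{ for every inner face }\pi\}.$$
The *wired* space $Z_\Lambda(\omega)$ corresponds to the set of open cells. The *free* space $Z^\circ_\Lambda(\omega)$ corresponds to the set of open cells off the rim.

Let $Z=Z_\Lambda(\mathcal M)$. Its *core* is the union of the supports of its elements. We use one of two rules to say when a set $U\subset\Sigma_\Lambda$ *splits* $Z$ at an inner face $\pi$.

- *Face rule:* $U$ contains all or none of the core cells in $N(\pi)$.
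- *Circuit rule:* $\partial(z1_U)(\pi)=0$ for all $z\in Z$.

A *separator* is a set that splits $Z$ at every inner face. Under the circuit rule, this means that $z1_U\in Z$ for all $z\in Z$. Under either rule, the separators form a Boolean algebra, and we call its atoms the *clusters* of $Z$.

A cell outside the core is a cluster by itself. The other clusters are the connected components of the core under the face rule, and the components of the associated matroid under the circuit rule (see Lemma 10).

We need the following merging condition.

**(M)** There is $\rho\ge2$ such that adjacent cells $\sigma,\sigma'$ lie in the same cluster of $Z^\circ_{Q_\rho(\sigma)}(\omega)$ whenever $\omega\equiv1$ on $Q_{\rho+1}(\sigma)$.

Under the face rule, (M) holds as soon as each cell lies in the support of a finitely supported $z$ with $\partial z=0$.

Let $A_r(\sigma)$ be the event that the cluster of $\sigma$ in $Z_{Q_{r+1}(\sigma)}(\omega)$ contains a cell at distance at least $r$ from $\sigma$. Put $\theta_r(\mathbf p):=\max_\sigma\mathbb P_{\mathbf p}(A_r(\sigma))$.

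**Theorem 3 (Sharpness for local linear systems).** *Consider a local linear system with either rule, and assume (M). Let $0<q_i<p_i<1$ for all types $i$. If $\theta_r(\mathbf p)\to0$ as $r\to\infty$, then*
$$\limsup_{r\to\infty}\frac1r\log\theta_r(\mathbf q)<0 .$$

## 3 Sharpness for local linear systems: proof of Theorem 3

We fix the system, the rule and the vectors $\mathbf q,\mathbf p$. Constants $c,C>0$ depend only on these data. Put $t_*:=\min_i(p_i-q_i)$. For $t\in[0,t_*]$, we write $\mathbb P_t$ and $\theta_r(t)$ for the parameters $(q_i+t)_i$. These parameters stay in a compact subset of $(0,1)$, so modifying a bounded number of bits changes probabilities by a bounded factor. The lemmas of this section do not use the hypothesis $\theta_r(\mathbf p)\to0$.

We will repeatedly use the following immediate observations.

- Splitting at $\pi$ depends only on $U\cap N(\pi)$ and on the space of restrictions $Z|_{N(\pi)}$, and it persists when that space shrinks.
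- Splitting is automatic if $U$ contains all or none of $N(\pi)$.
- Splitting under the face rule implies splitting under the circuit rule.

Also, for boxes $\Lambda\subset\Lambda'$, extension by zero and restriction give
$$Z^\circ_\Lambda(\omega)\subset Z^\circ_{\Lambda'}(\omega)\subset Z_{\Lambda'}(\omega),\qquad Z_{\Lambda'}(\omega)|_{\Sigma_\Lambda}\subset Z_\Lambda(\omega).\tag{1}$$
A *path* in $\Lambda$ is a sequence of cells in which consecutive cells share an inner face.

**Lemma 4.**

*(a) Any two cells of a cluster are joined by a path inside that cluster.*

*(b) Enlarging $\mathcal M$ can only merge clusters of $Z_\Lambda(\mathcal M)$. For $\Lambda\subset\Lambda'$, each cluster of $Z^\circ_\Lambda(\omega)$ lies in a cluster of $Z^\circ_{\Lambda'}(\omega)$, and hence in a cluster of $Z_{\Lambda'}(\omega)$.*

*(c) If $Q_{r+1}(\sigma)\subset\Lambda$ and the cluster of $\sigma$ in $Z_\Lambda(\omega)$ contains a cell at distance at least $r$ from $\sigma$, then $A_r(\sigma)$ occurs.*

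*Proof.* A connected component of a cluster $U$ meets each inner $N(\pi)$ in either $\varnothing$ or $U\cap N(\pi)$. It is therefore a separator, which gives (a). Part (b) follows from (1) and the persistence of splitting.

For (c), suppose that $A_r(\sigma)$ fails. The cluster $U$ of $\sigma$ in $Z_{Q_{r+1}(\sigma)}(\omega)$ then lies in $Q_{r-1}(\sigma)$, so every face meeting $U$ is inner for $Q_{r+1}(\sigma)$. By (1), $U$ is a separator of $Z_\Lambda(\omega)$, and so it contains the cluster of $\sigma$ there. ∎

In particular, $A_r(\sigma)$ is an increasing event and $A_{r+1}(\sigma)\subset A_r(\sigma)$. Note that $A_r(\sigma)$ depends only on the bits in $Q_{r+2}(\sigma)$.

The heart of the proof is that a small arm probability can be squared, at the price of a small decrease of the parameter and a modest increase of the scale.

**Proposition 5 (Bootstrap).** *There exist $\eta>0$ and $L_*<\infty$ with the following property. Let $L,r\ge L_*$ and $t\in[3L^{-\eta},t_*]$, and put $R:=14r\lceil\exp(L^{1/5})\rceil$. Then*
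$$\theta_r(t)\le e^{-L}\quad\Longrightarrow\quad\theta_R(t-3L^{-\eta})\le e^{-2L}.$$

*Proof of Theorem 3.* Choose $L_0\ge L_*$ so large that $L_n:=2^nL_0$ satisfies $3\sum_{n\ge0}L_n^{-\eta}\le t_*$. Since $\theta_r(t_*)\le\theta_r(\mathbf p)\to0$, there is $r_0\ge L_*$ with $\theta_{r_0}(t_*)\le e^{-L_0}$. Iterating Proposition 5 gives scales $r_n$ with
$$\theta_{r_n}(0)\le e^{-L_n},\qquad\log r_n\le\log r_0+CL_n^{1/5}.$$
Hence $r_n^D\theta_{r_n}(0)\to0$.

Take $r=r_n$ with $n$ large, and tile $\mathbb Z^D$ by cubes of side $r$. Call a tile *bad* if $A_r(\sigma)$ occurs for some cell $\sigma$ in it. This has probability at most $\delta:=Cr^D\theta_r(0)$. The range of dependence, counted in tiles, is bounded uniformly in $r$.

Let $R\ge 12r$. By Lemma 4(a) and (c), the event $A_R(\sigma)$ yields a self-avoiding chain of $M:=\lfloor R/(4r)\rfloor$ touching bad tiles that starts at the tile of $\sigma$. There are at most $3^{DM}$ candidate chains, and each contains at least $cM$ tiles with independent states. Thus $\theta_R(0)\le(3^D\delta^c)^M$. It remains to fix $n$ with $3^D\delta^c<1$. ∎

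Proposition 5 rests on three lemmas, whose proofs come at the end of this section. The first bounds the effect of opening all bits at $k$ given sites. The trivial bound would lose a factor $C^k$, and the lemma loses much less.

**Lemma 6 (Planting bound).** *There is $C_1\ge1$ such that the following holds. Let $0<\varepsilon\le1/2$, $t\le t_*$ and $0\le s\le t-2\varepsilon$. Let $k\ge2$, $r\ge C_1$ and $m$ be integers with $\varepsilon^{C_1}m\ge C_1\log^4k$. Let $\sigma_0$ be a cell at $o$, and let $W\subset\mathbb Z^D$ satisfy $o\in W$ and $|W|\le k$. Then*
$$\mathbb P_s\big(A_{7kr}(\sigma_0)\mid\omega\equiv1\text{ on }W\big)\le C_1k\Big(\exp(-\varepsilon^{C_1}m)+\varepsilon^{-C_1m}\theta_r(t)\Big).$$

The second lemma says that, for most parameters, a single bit can affect distant connections only on a rare local event.

**Lemma 7 (Pivot bound).** *Let $\ell\ge6$ be an integer and put $a:=\ell^{D+1}$. To each bit $e$ one can assign, in a translation covariant way, an event $G_e$ that depends only on the bits in $Q_{3a}(e)$ and has the following properties.*

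*(a) $\int_0^{t_*}\mathbb P_t(G_e)\,dt\le C/\ell$.*

*(b) If $\omega\notin G_e$ and $\Lambda\supset Q_{3a}(e)$, then flipping $e$ does not change which pairs of cells outside $Q_{3a}(e)$ lie in a common cluster of $Z_\Lambda(\omega)$.*

The third is a form of the theorem of Keevash, Lifshitz, Long and Minzer (2024). It is essential that the constants do not depend on the factor spaces. We write $\operatorname{Var}_i$ for the variance in coordinate $i$ with the other coordinates fixed.

**Lemma 8 (Influence of large coordinates).** *Let $A$ be an event in a finite product of finite probability spaces, and let $j\ge1$ be an integer. Suppose that the conditional probability of $A$, given any values of any set of at most $j$ coordinates, is at most $2^{-11j}$. Then*
$$\sum_i\mathbb E[\operatorname{Var}_i1_A]\ge\tfrac j2\,\mathbb P(A).$$

We also use Talagrand's inequality. Let $A$ depend on finitely many independent bits with success probabilities in $[\kappa,1-\kappa]$, and let $I_e$ be the probability that $e$ is pivotal for $A$. Then
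$$\operatorname{Var}1_A\le C(\kappa)\sum_e\frac{I_e}{\log(2/I_e)}.\tag{2}$$
See Talagrand (1994), and Cordero-Erausquin and Ledoux (2012) for unequal success probabilities.

*Proof of Proposition 5.* Put $\eta:=1/(100C_1)$ and
$$\varepsilon:=L^{-\eta},\quad m:=\lceil L^{0.99}\rceil,\quad j:=\lceil L^{0.96}\rceil,\quad k:=\lceil e^{L^{0.2}}\rceil,\quad\ell:=\lceil e^{L^{0.15}}\rceil .$$
Let $a:=\ell^{D+1}$ and $b:=a^2$. Note that $R/2=7kr$ and $\varepsilon^{C_1}=L^{-0.01}$. If $L_*$ is large, then Lemma 6 applies with these parameters, and its right-hand side is at most
$$C_1k\big(e^{-L^{0.98}}+L^{0.01m}e^{-L}\big)\le2^{-11j}.\tag{3}$$
Moreover, $(j+1)b^D\le k$ and $b+2\le R/2$.

Call $s\in[t-3\varepsilon,t-2\varepsilon]$ *good* if $\mathbb P_s(G_e)\le\ell^{-1/2}$ for all bits $e$. By Lemma 7(a) and Markov's inequality, the good values have Lebesgue measure at least $\varepsilon-C\ell^{-1/2}\ge\varepsilon/2$. Fix a good $s$ and a cell $\sigma_0$ at $o$, and write $A:=A_R(\sigma_0)$. We may assume that $A$ is nonempty.

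Tile $\mathbb Z^D$ by a grid of cubes of side $b$. Call a tile *active* if it lies in $Q_{R-1}\setminus\{o\}$. Fix all bits outside the active tiles, and regard each active tile as one coordinate.

Suppose that we also fix the bits in at most $j$ active tiles. Let $W$ be the union of those tiles and the tile containing $o$, so that $|W|\le k$. The event $A$ is contained in the increasing event $A_{R/2}(\sigma_0)$, which depends only on the active tiles and the tile of $o$. By Lemma 6 and (3), the conditional probability of $A$ is therefore at most $2^{-11j}$. We apply Lemma 8 and average over the bits outside the active tiles to get
$$\tfrac j2\,\mathbb P_s(A)\le\sum_{B\text{ active}}\mathbb E_s[\operatorname{Var}_B1_A].\tag{4}$$

Call a bit $e$ *deep* if $Q_{3a}(e)$ lies within one tile. Let $e$ be a deep bit of an active tile $B$. Then $\sigma_0$ and all cells at distance at least $R$ from it lie outside $Q_{3a}(e)$. By Lemma 7(b), $e$ can be pivotal for $A$ only on $G_e$. This event depends only on bits in $B$. Hence, given any configuration outside $B$, the bit $e$ is pivotal with probability at most $\ell^{-1/2}$. Applying (2) inside $B$ gives
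$$\mathbb E_s[\operatorname{Var}_B1_A]\le C\sum_{e\in B}\Big(\frac1{\log\ell}+1\{e\text{ is not deep}\}\Big)\mathbb P_s(e\text{ is pivotal for }A).$$

We insert this in (4) and average over the $b^D$ translates of the grid. A given bit fails to be deep for a fraction at most $6Da/b=6D/a$ of them. Russo's formula now yields
$$\frac{d}{ds}\log\mathbb P_s(A)\ge cj\log\ell\ge cL^{1.11}.$$
The derivative is nonnegative for every $s$, and $\varepsilon\ge L^{-0.01}$. Integrating over the good values gives $\mathbb P_{t-3\varepsilon}(A)\le\exp(-cL^{1.1})\le e^{-2L}$. ∎

It remains to prove the three lemmas. Lemma 6 relies on the following screening property. After a little random deletion, $k$ added cells can affect only those clusters that are reached from them by a polylogarithmic number of jumps between clusters.

To state it, fix a box $\Lambda$ and sets $\mathcal M,\mathcal W\subset\Sigma_\Lambda$. The *cost* of a path is the number of its steps between distinct clusters of $Z_\Lambda(\mathcal M)$. Let $T(\sigma)\in\{0,1,\dots,\infty\}$ be the least cost of a path from $\mathcal W$ to $\sigma$. Give the inner faces independent exponential clocks of rate $1$. Let $\mathcal M_u$ be obtained from $\mathcal M$ by removing $N(\pi)$ for each face $\pi$ that has rung by time $u$.

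**Lemma 9 (Screening).** *Let $J,m\ge1$ be integers and let $0<\tau\le1$. Suppose that $|\mathcal W|<2^J$ and $\tau m\ge32J^4$. Then, with probability at least $1-Je^{-\tau m/700}$, every cluster of $Z_\Lambda(\mathcal M_\tau\cup\mathcal W)$ that meets $\mathcal W$ is contained in $\{T\le2m\}$.*

*Proof.* Write $Z:=Z_\Lambda(\mathcal M)$ and $V_u:=Z_\Lambda(\mathcal M_u\cup\mathcal W)$. By Lemma 4(a), $T$ is constant on the clusters of $Z$. So for each $n\ge0$, the set $U_n:=\{T>n\}$ is a separator of $Z$, and it is disjoint from $\mathcal W$. For $z\in V_0$, define
$$\phi_n(z):=\big(\partial(z1_{U_n})(\pi)\big)_{\pi\text{ inner}},\qquad\Delta_n(u):=\dim\phi_n(V_u).$$
Each $\phi_n$ vanishes on $Z$. Moreover,
$$\phi_n(z)=0\quad\Longrightarrow\quad z1_{U_n}\in Z\quad\Longrightarrow\quad\phi_{n'}(z)=0\ \text{ for all }n'\ge n.\tag{5}$$
Thus $\Delta_n(u)$ is nonincreasing in both $n$ and $u$. An element of $V_0$ that vanishes on $\mathcal W$ lies in $Z$, so $\Delta_0(0)\le|\mathcal W|<2^J$.

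On each inner $N(\pi)$, the function $T$ is constant or takes two consecutive values. Let $\Gamma_n$ be the set of inner faces where it takes the values $n$ and $n+1$. These sets are disjoint, and $\phi_n(z)$ is supported on $\Gamma_n$. Call $\pi\in\Gamma_n$ *live* at time $u$ if the functional $z\mapsto\phi_n(z)(\pi)$ is nonzero on $V_u$. Then $\Gamma_n$ contains at least $\Delta_n(u)$ live faces.

Let $n\ge1$ and $\pi\in\Gamma_n$. The set $N(\pi)$ is disjoint from $\mathcal W$, so $\pi$ is no longer live once it has rung. By (5), its functional factors through $\phi_{n'}$ for every $n'\le n$. Consequently,
$$\text{when a live face of $\Gamma_n$ rings, $\Delta_{n'}$ strictly decreases for every $n'\le n$.}\tag{6}$$

We now halve the dimension $J$ times. Put $w_i:=1/(i(i+1))$ and $n_J=u_J:=0$. For $i=J,\dots,1$, put
$$n_{i-1}:=n_i+\lceil mw_i\rceil,\qquad u_{i-1}:=u_i+\tau w_i.$$
Then $u_0\le\tau$ and $n_0+1\le m+J\le2m$. Say that *stage $i$ fails* if
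$$\Delta_{n_i}(u_i)<2^i\quad\text{and}\quad\Delta_{n_{i-1}}(u_{i-1})\ge2^{i-1}.$$

Consider the faces in $\bigcup_{n_i<n\le n_{i-1}}\Gamma_n$ during the time interval $(u_i,u_{i-1}]$. Let $Y$ be the number of them that ring while live, and let $\Theta$ be the time integral of the number of live ones. Each live face rings at rate $1$, so the exponential martingale of this counting process gives $\mathbb E[2^{-Y}e^{\Theta/2}]=1$.

If stage $i$ fails, then $Y<2^i$ by (6). By monotonicity of $\Delta$, we then also have
$$\Theta\ge\nu_i:=\tau mw_i^22^{i-1}\ge\frac{\tau m\,2^i}{8i^4}\ge4\cdot2^i .$$
By Markov's inequality and $2^i/i^4\ge1/21$, stage $i$ fails with probability at most
$$2^{2^i}e^{-\nu_i/2}\le e^{-\nu_i/4}\le e^{-\tau m/700}.$$

If no stage fails, then $\Delta_{n_0}(\tau)=0$. By (5), we then have $z1_{U_{n_0}}\in Z$ for every $z\in V_\tau$. For $\pi\in\Gamma_{n_0+1}$, the set $N(\pi)$ lies in $U_{n_0}$, so $V_\tau|_{N(\pi)}\subset Z|_{N(\pi)}$. Hence $U_{n_0+1}$ splits $V_\tau$ at these faces, and it splits automatically at all other inner faces. Its complement is thus a separator of $V_\tau$ that contains $\mathcal W$ and lies in $\{T\le2m\}$. ∎

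*Proof of Lemma 6.* We first move the wired boundary away from $W$. The norm of a site is within $3r$ of at most one of the numbers $7r,14r,\dots,7kr$, and the norm of $o$ is within $3r$ of none. So one of these numbers, say $R'$, differs by more than $3r$ from $\|x\|$ for all $x\in W$.

Let $\Lambda:=Q_{R'+1}$, and let $\mathcal W$ be the set of cells of $\Sigma_\Lambda$ within distance $1$ of $W$. Then $\sigma_0\in\mathcal W\subset\Sigma_{Q_{R'-3r}}$ and $|\mathcal W|\le Ck$. It suffices to bound the conditional probability of $A_{R'}(\sigma_0)$.

Sample $\omega$ from $\mathbb P_{t-\varepsilon}$, and let $\mathcal M$ be its set of open cells in $\Lambda$. Let $K$ bound both the number of bits and the number of faces in a box of radius $2$. Independently, mark each pair $(e,\pi)$ at distance at most $2$ with probability $\varepsilon/K$. Obtain $\omega^-$ from $\omega$ by setting to $0$ every bit that occurs in a marked pair. The bits of $\omega^-$ are independent, and its law dominates $\mathbb P_{t-2\varepsilon}$ and hence $\mathbb P_s$.

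The events that all pairs containing $\pi$ are marked are independent over $\pi$. Each has probability at least $\tau:=(\varepsilon/K)^K\ge\varepsilon^C$. We can therefore couple the clocks of Lemma 9 with the marks so that every face that rings by time $\tau$ has all its pairs marked. All cells of such a face are closed in $\omega^-$. It follows that the open cells of $\omega^-\vee1_W$ in $\Lambda$ belong to $\mathcal M_\tau\cup\mathcal W$.

If $C_1$ is large, Lemma 9 applies conditionally on $\omega$, with $J\le C\log k$. Suppose that its conclusion holds and that $\omega^-\vee1_W\in A_{R'}(\sigma_0)$. Then some cell of norm at least $R'$ has $T\le2m$. Truncating a path to that cell, we see that the following event occurs for some $\sigma\in\mathcal W$:
$$H_\sigma:=\{\text{some path of cost at most $2m$ runs inside $Q_{r+1}(\sigma)$ from $\sigma$ to distance at least $r$}\}.$$
This event depends only on $\omega$.

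Now obtain $\omega^+$ from $\omega$ by setting each bit to $1$ independently with probability $\varepsilon$. The law of $\omega^+$ is dominated by $\mathbb P_t$. Given $\omega\in H_\sigma$, fix a path as in the definition of $H_\sigma$. With conditional probability at least $\varepsilon^{Cm}$, the configuration $\omega^+$ equals $1$ within distance $\rho+1$ of each step of this path that joins two clusters.

In that case, for $r\ge\rho$, condition (M) and Lemma 4(b) show that the entire path lies in one cluster of $Z_\Lambda(\omega^+)$. By Lemma 4(c), $\omega^+\in A_r(\sigma)$. Hence $\mathbb P(H_\sigma)\le\varepsilon^{-Cm}\theta_r(t)$.

Altogether, the probability in the lemma is at most $Je^{-\tau m/700}+Ck\,\varepsilon^{-Cm}\theta_r(t)$. This gives the claim for $C_1$ large. ∎

Next we prove the pivot bound. We use the following consequence of Russo's formula. If $F$ is an increasing integer-valued function of finitely many bits, then
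$$\sum_e\int_0^{t_*}\mathbb P_t(\text{flipping $e$ changes }F)\,dt\le\max F-\min F.\tag{7}$$
Call an inner face $\pi$ *undetermined in $\Lambda$* if $Z^\circ_\Lambda(\omega)|_{N(\pi)}\ne Z_\Lambda(\omega)|_{N(\pi)}$, and *determined in $\Lambda$* otherwise.

*Proof of Lemma 7.* We begin by showing that, for every integer $n\ge1$,
$$\sum_{\pi\text{ inner in }Q_n}\int_0^{t_*}\mathbb P_t(\pi\text{ is undetermined in }Q_n)\,dt\le Cn^{D-1}.\tag{8}$$
Let $F$ be the dimension of the restriction of $Z_{Q_n}(\omega)$ to the rim. It is increasing and at most $Cn^{D-1}$.

Suppose that $\pi$ is undetermined, and choose $z\in Z_{Q_n}(\omega)$ whose restriction to $N(\pi)$ is not that of an element of the free space. No $z'\in Z_{Q_n}(\omega)$ that vanishes on $N(\pi)$ can agree with $z$ on the rim, because $z-z'$ would then lie in the free space. So setting to $0$ all bits within distance $2$ of $\pi$ strictly decreases $F$. Doing this one bit at a time shows that
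$$\mathbb P_t(\pi\text{ is undetermined in }Q_n)\le C\sum_{\|e-\pi\|\le2}\mathbb P_t(\text{flipping $e$ changes }F).$$
Now (8) follows from (7).

There are at least $a^D$ boxes of radius $\ell$ inside $Q_a$, and each face is inner for at most $C\ell^D$ of them. By (8), we can choose such a box $Q=Q_\ell(y)$ for which the event
$$G':=\{\text{some inner face of $Q$ is undetermined in }Q_a\}$$
satisfies $\int_0^{t_*}\mathbb P_t(G')\,dt\le C\ell^D/a=C/\ell$.

Let $F_1$ be the dimension of the restriction of $Z_Q(\omega)$ to the rim of $Q$. Let $F_2$ be the number of clusters of $Z^\circ_{Q_a}(\omega)$ that meet the rim of $Q$. Then $F_1$ is increasing, $F_2$ is decreasing, and both are at most $C\ell^{D-1}$. Applying (7) to $F_1-F_2$, we find for each type a bit $e$ of that type in $Q_{\ell-3}(y)$ with
$$\int_0^{t_*}\mathbb P_t(\text{flipping $e$ changes $F_1$ or $F_2$})\,dt\le C/\ell .$$
Write $\omega^0$ and $\omega^1$ for $\omega$ with this bit set to $0$ and to $1$. Define
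$$G_e:=\{\omega^1\in G'\}\cup\{\text{flipping $e$ changes $F_1$ or $F_2$}\},$$
and define the events for the other bits by translation. The event $G_e$ depends only on bits in $Q_{a+1}\subset Q_{3a}(e)$, and (a) holds.

To prove (b), let $\omega\notin G_e$. Let $S$ be the set of cells of $\Sigma_\Lambda$ that lie outside $Q$ or on the rim of $Q$. We claim that
$$Z_\Lambda(\omega^1)|_S=Z_\Lambda(\omega^0)|_S.\tag{9}$$
Indeed, let $z\in Z_\Lambda(\omega^1)$. Since $F_1$ is unchanged, some element of $Z_Q(\omega^0)$ agrees with $z$ on the rim of $Q$. Substituting it for $z$ inside $Q$ gives an element of $Z_\Lambda(\omega^0)$, because no cell outside $Q$ depends on $e$.

Let $U$ be a separator of $Z_\Lambda(\omega^0)$. By Lemma 4(b), $U\cap\Sigma_{Q_a}$ is a union of clusters of $Z^\circ_{Q_a}(\omega^0)$. Since $F_2$ is unchanged, the free clusters of $\omega^0$ and $\omega^1$ induce the same partition of the rim of $Q$. Hence some separator $V$ of $Z^\circ_{Q_a}(\omega^1)$ agrees with $U$ on that rim. Put
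$$U':=(V\cap\Sigma_Q)\cup(U\setminus\Sigma_Q).$$
We check that $U'$ splits $Z_\Lambda(\omega^1)$ at every inner face $\pi$ of $\Lambda$.

- If $\pi$ is inner for $Q$, then $U'$ agrees with $V$ on $N(\pi)$. Moreover, (1) and $\omega^1\notin G'$ give $Z_\Lambda(\omega^1)|_{N(\pi)}\subset Z^\circ_{Q_a}(\omega^1)|_{N(\pi)}$.
- Otherwise $N(\pi)\subset S$. There $U'$ agrees with $U$, and (9) applies.

So $U'$ is a separator of $Z_\Lambda(\omega^1)$ that agrees with $U$ outside $Q$. Thus cells outside $Q$ that lie in different clusters for $\omega^0$ also do so for $\omega^1$. The converse is Lemma 4(b). ∎

Finally, we give a short proof of Lemma 8 in the form that we need. The fourth-moment inequality (10) is, up to the value of the noise rate, that of Keevash, Lifshitz, Long and Minzer (2024).

*Proof of Lemma 8.* Denote the coordinates by $y_1,\dots,y_n$. Let $\mathsf E_i$ average over $y_i$, and put $\mathsf L_i:=\mathrm{Id}-\mathsf E_i$. Write $\mathsf E_S$ and $\mathsf L_S$ for the products over $i\in S$, and let $\mathsf T:=\prod_i(\mathsf E_i+\frac12\mathsf L_i)$. We claim that every function $h$ with values in a real Hilbert space satisfies
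$$\mathbb E|\mathsf Th|^4\le\sum_S\mathbb E\Big[\big(\mathbb E[\,|\mathsf L_Sh|^2\mid y_S]\big)^2\Big].\tag{10}$$

For $n=1$, write $h=v+g$ with $v$ constant and $\mathbb Eg=0$. Expanding and using $2|v||g|^3\le|v|^2|g|^2+|g|^4$ gives
$$\mathbb E|v+\tfrac12g|^4\le|v|^4+\tfrac74|v|^2\,\mathbb E|g|^2+\tfrac5{16}\mathbb E|g|^4\le(\mathbb E|h|^2)^2+\mathbb E|g|^4 .$$
For general $n$, let $\mathsf T'$ be the product over the first $n-1$ coordinates. The case $n=1$ gives
$$\mathbb E|\mathsf Th|^4\le\mathbb E\big[(\mathsf E_n|\mathsf T'h|^2)^2\big]+\mathbb E|\mathsf T'\mathsf L_nh|^4 .$$
In the first term, we view $h$ as a function of $y_1,\dots,y_{n-1}$ with values in the Hilbert space of square-integrable functions of $y_n$. In the second term, we fix $y_n$. By induction, the two terms are bounded by the parts of the sum in (10) with $n\notin S$ and $n\in S$, respectively. This proves (10).

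Let $f:=1_A$, $\mu:=\mathbb P(A)$ and $\gamma:=2^{-11j}$. Consider the orthogonal decomposition $f=\sum_Sf_S$ with $f_S:=\mathsf L_S\mathsf E_{S^c}f$, and put $h:=\sum_{|S|\le j}f_S$. Then $\mathsf L_Sh=0$ for $|S|>j$.

Let $|S|\le j$. Given $y_S$, the functions $f_{S'}$ with $S'\supset S$ remain orthogonal. Hence
$$\mathbb E[(\mathsf L_Sh)^2\mid y_S]\le\mathbb E[(\mathsf L_Sf)^2\mid y_S]\le4^j\gamma .$$
The last step uses $\mathsf L_Sf=\sum_{I\subset S}(-1)^{|I|}\mathsf E_If$ and $\mathbb E[(\mathsf E_If)^2\mid y_S]\le\mathbb P(A\mid y_{S\setminus I})\le\gamma$.

We also have $\sum_S\|\mathsf L_Sh\|_2^2=\sum_{|S|\le j}2^{|S|}\|f_S\|_2^2\le2^j\mu$. So (10) gives $\|\mathsf Th\|_4^4\le8^j\gamma\mu=2^{-8j}\mu$. By Hölder's inequality,
$$2^{-j}\|h\|_2^2\le\mathbb E[f\,\mathsf Th]\le\mu^{3/4}\|\mathsf Th\|_4\le2^{-2j}\mu .$$
Thus $\|h\|_2^2\le\mu/2$, and
$$\sum_i\mathbb E[\operatorname{Var}_if]=\sum_S|S|\,\|f_S\|_2^2\ge j(\mu-\|h\|_2^2)\ge j\mu/2.\qquad∎$$

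## 4 Cycles of simplices and plaquettes: proof of Theorems 1 and 2(a)

To apply Theorem 3, we must relate clusters to cycles. Some care is needed, since a union of cycles need not be a cycle. A *circuit* of $Z=Z_\Lambda(\mathcal M)$ is a minimal nonempty support of an element of $Z$.

**Lemma 10.** *Let $\sigma\ne\sigma'$ be cells.*

*(a) Under the circuit rule, they lie in one cluster of $Z$ if and only if some circuit contains both.*

*(b) Under the face rule, they lie in one cluster of $Z$ if and only if some $z\in Z$ has a connected support containing both.*

*Proof.* We use two standard facts (Oxley 2011). First, $Z$ is spanned by its elements supported on circuits. Second, lying in a common circuit is an equivalence relation on the core.

By the first fact, each equivalence class is a separator for the circuit rule. By minimality, no separator divides a circuit. This proves (a).

In (b), sufficiency is clear. For necessity, take a path in the core from $\sigma$ to $\sigma'$, and erase loops from the sequence of classes that it visits. This gives distinct classes $K_1,\dots,K_n$ and cells $\sigma_i,\sigma_i'\in K_i$ such that $\sigma_1=\sigma$, $\sigma_n'=\sigma'$, and $\sigma_i'$ shares an inner face with $\sigma_{i+1}$.

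Choose $z_i\in Z$ whose support is a circuit containing $\sigma_i$ and $\sigma_i'$. Circuits are connected by minimality, and the chosen ones are disjoint because they lie in distinct classes. Hence $z=\sum_iz_i$ has the required property. ∎

Take $\mathbb F=\mathbb F_2$ and the face rule, and suppose that $A_r(\sigma)$ occurs for all $r$. Lemma 10 gives vectors $z_r\in Z_{Q_{r+1}(\sigma)}(\omega)$ whose supports connect $\sigma$ to distance $r$. Along a subsequence, they converge pointwise to some $z$ with $\partial z=0$. The component of $\sigma$ in the support of $z$ is infinite and is itself a cycle. Therefore
$$\mathbb P_{\mathbf p}(\text{there is an infinite connected cycle of open cells})=0\quad\Longrightarrow\quad\theta_r(\mathbf p)\to0.\tag{11}$$

*Proof of Theorem 2(a).* Let both the bits and the cells be the $d$-plaquettes, and let the faces be the $(d-1)$-plaquettes. Position each of them at its lowest corner. Let $\partial$ be the incidence matrix over $\mathbb F_2$, and use the face rule. Every cell lies in the boundary of a $(d+1)$-cube, so (M) holds.

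By (11), $\theta_r(p')\to0$ for $p<p'<p_d^{\rm cycle}$. By Theorem 3, $\theta_r(p)$ decays exponentially. For large $r$, the event defining $\vartheta^{\rm plaq}_{d,r}$ implies $A_{\lfloor r/(2\sqrt D)\rfloor}(\sigma)$ for one of the plaquettes $\sigma$ containing $o$. ∎

In the continuum, we discretize space and absorb the error into a slight increase of the connection radius. It suffices to retain $d+2$ points in each small cube.

*Proof of Theorem 1.* Choose $\lambda'>\lambda$ and $h\in(0,1)$ with $\lambda'(1+2h)^D<\lambda_d^{\rm cycle}$. Fix an integer $n\ge\sqrt D/h$, and divide $\mathbb R^D$ into a grid of cubes of side $1/n$. We index these cubes by their centers $v$, and let $N_v$ be the number of points of $X$ in cube $v$.

Consider the graph with vertices $(v,i)$, $1\le i\le d+2$, in which distinct vertices $(v,i)$ and $(v',i')$ are joined if $|v-v'|\le1+h$. It defines a local linear system over $\mathbb F_2$ as follows.

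- The cells are the cliques with $d+1$ vertices, the faces are the cliques with $d$ vertices, and $\partial$ is the incidence matrix.
- There is one bit for each vertex. The vertex $(v,i)$ is open if the bits $(v,1),\dots,(v,i)$ all equal $1$, and a cell is open if all its vertices are.
- The position of $(v,i)$ is $\lfloor v/2\rfloor\in\mathbb Z^D$. The position of a clique is that of its lexicographically first vertex.

We use the face rule. Each cell extends to a clique with $d+2$ vertices, whose boundary is a finite cycle, so (M) holds.

Give the bit $(v,i)$ the success probability $p_i(\lambda):=\mathbb P_\lambda(N_v\ge i\mid N_v\ge i-1)$. We may then realize the set of open vertices as $\{(v,i):i\le N_v\}$. The odds $\mathbb P_\lambda(N_v\ge i)/\mathbb P_\lambda(N_v=i-1)$ form a nonconstant power series in $\lambda$ with nonnegative coefficients. Hence $p_i(\lambda)<p_i(\lambda')$ for all $i$.

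At intensity $\lambda'$, send each open vertex $(v,i)$ to the $i$-th point of $X$ in cube $v$. This map is injective, and it sends neighbors to points at distance at most $1+2h$. An infinite connected cycle of open cells would thus give cycle percolation for $X/(1+2h)$, whose intensity is subcritical. By (11), $\theta_r(\mathbf p(\lambda'))\to0$. By Theorem 3, $\theta_r(\mathbf p(\lambda))$ decays exponentially.

It remains to show that, for large $r$ and $r':=\lfloor r/(10\sqrt D)\rfloor$,
$$\vartheta_{d,r}(\lambda)\le Cr^D\theta_{r'}(\mathbf p(\lambda)).\tag{12}$$

Call an open cell $\hat\sigma$ a *copy* of $\sigma\in\mathscr S_d(X)$ if, for each $v$, it has as many vertices over $v$ as $\sigma$ has in cube $v$. Every simplex has a copy, and all its copies have the same position. If $\sigma'$ is adjacent to $\sigma$, then any copy of $\sigma$ is equal or adjacent to a copy of $\sigma'$, obtained by exchanging at most one vertex.

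Let $\mathcal M$ be as in the definition of $\vartheta_{d,r}$. It contains a path of adjacent simplices from $o$ to the complement of $B_r(o)$. Pick a simplex $\sigma_0$ on this path with a vertex of Euclidean norm in $[r/2,r/2+1]$. Let $\hat\sigma_0$ be a copy of it, and put $\Lambda:=Q_{r'+1}(\hat\sigma_0)$. For large $r$, all small cubes used by cells of $\Sigma_\Lambda$ lie in $B_r(o)\setminus B_2(o)$. Discard from $\mathcal M$ the simplices containing $o$. This changes its boundary only within distance $1$ of $o$.

We claim that every copy $\hat\sigma\in\Sigma_\Lambda$ of a simplex $\sigma\in\mathcal M$ lies in the core of $Z_\Lambda(\omega)$. There are two cases.

Suppose first that $\sigma$ meets a cube with $N_v\ge d+2$. Then some open vertex over $v$ is not used by $\hat\sigma$. Adding it gives an open clique with $d+2$ vertices, and the boundary of this clique is a cycle containing $\hat\sigma$.

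Otherwise, all cubes met by $\sigma$ contain at most $d+1$ points. Choose a map $f$ from $X$ to the open vertices that respects the cubes, is injective on the cubes met by $\sigma$, and sends $\sigma$ onto $\hat\sigma$. This map is simplicial, so the induced map $f_*$ on chains modulo $2$ commutes with the boundary. Hence the restriction of $f_*\mathcal M$ to $\Sigma_\Lambda$ lies in $Z_\Lambda(\omega)$. It contains $\hat\sigma$, because $\sigma$ is the only simplex mapped onto $\hat\sigma$. This proves the claim.

Now follow the path from $\sigma_0$ onwards, choosing successive copies that are equal or adjacent. Stop when a copy first reaches distance at least $r'$ from $\hat\sigma_0$. By the claim, all these copies lie in the core, so $A_{r'}(\hat\sigma_0)$ occurs. A union bound over $\hat\sigma_0$ gives (12). ∎

**Remark 11.** Theorem 1 gives the control of topological correlations that motivated cycle percolation. The $d$-cycles of $\mathscr S_d(X\cap[0,n]^D)$ split as a direct sum over the face connected components of their core, and the boundary of each $(d+1)$-simplex lies within one component. So the persistent homology over $\mathbb F_2$, in degree $d$ and up to scale $1$, splits in the same way. For $\lambda<\lambda_d^{\rm cycle}$, the argument of Lemma 10, Theorem 1 and the Mecke formula show that all these components have diameter $O(\log n)$ with probability tending to $1$.

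## 5 Rigid components: proof of Theorem 2(b)

Let both the bits and the cells be the edges of the triangular lattice, each positioned at its lexicographically first endpoint. The faces are the pairs $(v,i)\in\mathbb Z^2\times\{1,2\}$, and the column of $\partial$ indexed by an edge $uv$ is $c_{uv}$. We work over the field generated by the coordinates of the points $\xi_v$, on which translations act by automorphisms. This is a local linear system, whose finitely supported solutions are the equilibrium stresses. We use the circuit rule.

We need three standard facts on generic rigidity in the plane (Laman 1970; Graver, Servatius and Servatius 1993).

- Every wheel graph is a circuit, that is, a minimal set of edges whose vectors $c_{uv}$ are linearly dependent.
- Every such circuit is rigid.
- A union of two rigid graphs with a common edge is rigid.

Two edges at a vertex $v$ are spokes of the wheel formed by $v$ and its six neighbors, so (M) holds by Lemma 10(a). By the same lemma, a cluster of a free space $Z^\circ_\Lambda(\omega)$ is either a single edge or a union of circuits through one edge. Hence every free cluster is rigid.

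*Proof of Theorem 2(b).* Let $0<p<p''<p^{\rm rigid}$. We first find $p'\in(p,p'')$ with $\theta_r(p')\to0$.

By (1), a face that is determined in some box is determined in all larger boxes. Let $\mathcal U_\pi$ be the event that $\pi$ is undetermined in every box for which it is inner. Its probability depends only on the type of $\pi$. So (8) gives
$$n^2\int_p^{p''}\mathbb P_s(\mathcal U_\pi)\,ds\le Cn$$
for all large $n$, and the integral vanishes. We can therefore choose $p'\in(p,p'')$ such that, $\mathbb P_{p'}$-almost surely, every face is determined in all sufficiently large boxes $Q_n$.

Let $\sigma$ be an edge positioned at $o$. Its clusters in $Z^\circ_{Q_n}(\omega)$ increase with $n$ and are rigid, so their union is rigid. Since $p'<p^{\rm rigid}$, this union is almost surely a finite set $U$. For large $n$, the set $U$ is a cluster of $Z^\circ_{Q_n}(\omega)$, and all faces meeting it are determined in $Q_n$. It is then also a separator of $Z_{Q_n}(\omega)$. Thus $A_{n-1}(\sigma)$ fails for large $n$, which proves that $\theta_r(p')\to0$. By Theorem 3, $\theta_r(p)$ decays exponentially.

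It remains to pass from stresses to rigid graphs. Let $r\ge2$, and suppose that a rigid open subgraph $H$ contains $o$ and a vertex $v$ with $\|v\|\ge8r$. We may take $H$ finite. Among the vectors $z$ supported on $H$ with $\partial z=c_{ov}$, choose one of minimal support.

The values of each column sum to zero over the vertices, while $c_{ov}(o)\ne0$. So the support of $z$ connects $o$ to $v$. In particular, it contains an edge $\sigma$ with $4r-1\le\|\sigma\|\le4r+1$. Put $\Lambda:=Q_{r+1}(\sigma)$. No inner face of $\Lambda$ is positioned at $o$ or $v$, so the restriction of $z$ to $\Sigma_\Lambda$ belongs to $Z_\Lambda(\omega)$.

If $A_r(\sigma)$ failed, the cluster $U$ of $\sigma$ in $Z_\Lambda(\omega)$ would avoid the rim, and $\partial(z1_U)$ would vanish at every face. Then $z-z1_U$ would contradict the minimality of $z$. Hence $A_r(\sigma)$ occurs.

By a union bound over $\sigma$, a subgraph $H$ as above exists with probability at most $Cr\,\theta_r(p)$. This decays exponentially in $r$. ∎
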